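\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Zt}{\mathcal{Z}_3}
\newcommand{\K}{\mathbb{K}}
\newcommand{\IAS}{\mathrm{IAS}}
\newcommand{\NM}{\mathrm{NM}}
\newcommand{\TM}{\mathrm{TM}}

\title{A Classification of the Unimodular and Linear\\ Representations of Isotropic 3-Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brijder and Traldi proved that a simple graph $G$ is a circle graph exactly when its $3$-matroid $\Zt(G)$ has a totally transversally unimodular representation, and they built one from a spanning tree of a $4$-regular graph. We prove that for connected $G$ their construction yields every such representation with $|V(G)|$ rows, and that the matrix determines the $4$-regular graph and the tree. We also classify all linear representations of $\Zt(G)$, for every graph and every field. In particular, for a prime graph there is at most one over each field, up to equivalence.
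\end{abstract}

\section{Introduction}

The link between circle graphs and unimodularity goes back to Bouchet \cite{Bunimod}, who signed the adjacency matrix of a circle graph so that all its principal minors are $0$ or $1$. Brijder and Traldi \cite{BT1,BT2} later placed this link in the setting of Bouchet's multimatroids \cite{Bmm}, where circle graphs take the role that regular matroids have among binary matroids. We begin with the definitions.

Let $G$ be a simple graph with vertex set $V$, let $n=|V|$, and let $A(G)$ be its adjacency matrix over $GF(2)$. The $v$-columns of the three blocks of
\[
\IAS(G)=\begin{pmatrix} I & A(G) & I+A(G)\end{pmatrix}
\]
are labelled $\phi_v,\chi_v,\psi_v$, and these labels form the \emph{triple} of $v$. A set of labels is a \emph{subtransversal} if it meets each triple at most once, and a \emph{transversal} if it meets each triple exactly once.

\begin{definition}
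The $3$-matroid $\Zt(G)$ is the restriction of the rank function of $\IAS(G)$ to subtransversals. A matrix over a field $\K$ with the same column labels \emph{represents} $\Zt(G)$ if it gives every subtransversal the same rank. The representation is \emph{strict} if its rank is $n$. A real matrix is \emph{totally transversally unimodular} (TTU) if all minors whose columns form a subtransversal lie in $\{-1,0,1\}$.
\end{definition}

A \emph{realization} of $G$ is a pair $(F,C)$, where $F$ is a connected $4$-regular graph on $V$, possibly with loops and parallel edges, and $C$ is an Euler tour of $F$ on which two vertices alternate exactly when they are adjacent in $G$. The \emph{circle graphs} are the graphs whose components have realizations.

\begin{theorem}[\cite{BT1,BT2}]\label{thm:BT}
For a simple graph $G$ the following are equivalent.
\begin{enumerate}
\item $G$ is a circle graph.
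\item $\Zt(G)$ is representable over some field of characteristic other than $2$.
\item $\Zt(G)$ is representable over every field.
\item $\Zt(G)$ has a TTU representation, which may be taken to be strict.
\end{enumerate}
\end{theorem}

The TTU representations of \cite{BT2} arise as follows. A realization identifies the triple of $v$ with the three \emph{transitions} at $v$, that is, the partitions of the four half-edges at $v$ into two pairs. For a transition $t$ and a flow $x$ on $F$, let $f_t(x)$ be the net amount that leaves $v$ through a chosen pair of $t$. Choosing the other pair negates $f_t$, and we always leave these choices free. Write $\TM(x_1,\dots,x_m)$ for the matrix with entries $f_t(x_i)$. It is proved in \cite{BT2} that this matrix is a strict TTU representation if the $x_i$ are the fundamental cycles of $F-e$ with respect to a spanning tree, where $e$ is any edge.

For regular matroids, existence comes with a description of all solutions: by Camion's theorem \cite{Camion}, a totally unimodular signing of a matrix is unique up to negating rows and columns. Theorem~\ref{thm:BT} gives existence only. Our main result strengthens it to a classification.

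\begin{theorem}\label{thm:main}
Let $G$ be a connected simple graph with $n\ge2$ vertices, and let $M$ be a real representation of $\Zt(G)$ with $n$ rows. The following are equivalent.
\begin{enumerate}
\item $M$ is TTU.
\item The minors of $M$ of orders $n-1$ and $n$ whose columns form subtransversals lie in $\{-1,0,1\}$.
\item There are a realization $(F,C)$ of $G$, an edge $e$ of $F$ and a spanning tree $R$ of $F-e$ such that $M=\TM(x_1,\dots,x_n)$, where the $x_i$ are the fundamental cycles of $F-e$ with respect to $R$, in some order and with some orientations.
\end{enumerate}
In this case $M$ determines $(F,C,e,R)$ up to an isomorphism that preserves the labels of the transitions.
\end{theorem}

The $4$-regular graph can be recovered without strictness, too.

\begin{theorem}\label{thm:flows}
If $G$ is connected, then every TTU representation of $\Zt(G)$ equals $\TM(x_1,\dots,x_m)$ for some realization $(F,C)$ of $G$ and real flows $x_i$ on $F$.
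\end{theorem}

Applied to each component, Theorem~\ref{thm:flows} gives a constructive proof of $4\Rightarrow1$ in Theorem~\ref{thm:BT}. The original proof depends on Bouchet's obstruction theorem \cite{Bobs}. Outside the setting of Theorem~\ref{thm:main} we do not determine which lists of flows give TTU matrices.

We then drop unimodularity and allow any field. Call two representations \emph{equivalent} if, after scaling columns, they have the same linear dependencies supported on subtransversals. These dependencies decompose over the components of $G$, so it suffices to treat connected graphs.

A \emph{split} of a connected graph is a partition $(X,Y)$ of $V$ with $|X|,|Y|\ge2$ such that the edges between $X$ and $Y$ are all the pairs in $X'\times Y'$, for some $X'\subseteq X$ and $Y'\subseteq Y$. Two splits \emph{cross} if each side of one meets each side of the other, and a split is \emph{strong} if no split crosses it. A connected graph with at least five vertices and no split is \emph{prime}.

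\begin{theorem}\label{thm:fields}
Let $G$ be connected with $n\ge3$, and let $\K$ be a field.
\begin{enumerate}
\item After scaling columns, every $\K$-representation of $\Zt(G)$ is a linear image of an equivalent representation $\NM(\beta)$ of rank $n+1$. Here $\beta$ is a proper Naji function in the sense of Definition~\ref{def:naji}.
\item If $G$ is prime, then all $\K$-representations of $\Zt(G)$ are equivalent.
\item If $G$ is complete or a star, then its proper Naji functions correspond bijectively to the $n\times n$ skew-symmetric matrices with zero diagonal whose principal minors of even order are all nonzero.
\item Otherwise $G$ has a strong split $(X,Y)$. For $x_0\in X'$ and $y_0\in Y'$, the proper Naji functions of $G$ correspond bijectively to the pairs of proper Naji functions of $G[X+y_0]$ and $G[Y+x_0]$ that agree at $(x_0,y_0)$.
\end{enumerate}
\end{theorem}

Both classifications lead to exact counts. The count over finite fields is Corollary~\ref{cor:finite}, and for TTU representations we obtain the following.

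\begin{corollary}\label{cor:count}
Let $G$ be a prime circle graph with a realization $(F,C)$, and let $\tau(F)$ be the number of spanning trees of $F$. Up to permuting rows and negating rows and columns, $\Zt(G)$ has exactly $(n+1)\tau(F)$ TTU representations with $n$ rows.
\end{corollary}

Several earlier results are close to ours. Bouchet, Cunningham and Geelen \cite{BCG} showed that a principally unimodular orientation of a prime graph is essentially unique, and they constructed all such orientations of a general graph by decomposition. Their work concerns signs in the $\phi$ and $\chi$ columns only. Our Naji functions are the solutions in $\K^*$ of the equations that Naji \cite{Naji} introduced over $GF(2)$. A connection between those equations and representations is already discussed in \cite{BT1}.

Traldi \cite{Tnotes} proved that the $GF(2)$-solution for a prime graph is essentially unique, and our proof of Theorem~\ref{thm:fields}(2) follows his induction. Geelen and Lee \cite{GL} determined which $GF(2)$-solutions come from chord diagrams. We use two ideas that appear in their proof: inserting one chord at a time, and extracting splits from a solution.

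In Section~\ref{sec:naji} we show that every representation satisfies a cubic identity, and deduce a normal form. Section~\ref{sec:edges} gives two tests that recognize the edges of a $4$-regular graph among the functionals on its flows. These are combined in Section~\ref{sec:ttu} to prove Theorems~\ref{thm:main} and~\ref{thm:flows}. Section~\ref{sec:splits} completes the proof of Theorem~\ref{thm:fields}.

\section{Preliminaries}

This section collects the standard facts that we use.

\subsection{Isotropic 3-matroids}

A \emph{circuit} of $\Zt(G)$ is a minimal dependent subtransversal, and a \emph{basis} is an independent transversal. We identify a label with its column in the representation at hand. Open and closed neighborhoods are written $N(v)$ and $N[v]$, and $\phi(X)=\{\phi_x\mid x\in X\}$. The local complement $G^v$ is obtained by complementing the subgraph induced on $N(v)$. Local complementation preserves connectedness and splits \cite{Bprime}. The following facts can be checked on $\IAS(G)$; see also \cite{Tbinary,BT1}.

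\begin{enumerate}[label=(Z\arabic*)]
\item The set $\phi(V)$ is a basis, and $\{\chi_v\}\cup\phi(N(v))$ is a circuit. For an edge $vw$, the only circuit in $\{\psi_v,\psi_w\}\cup\phi(V-v-w)$ is $\{\psi_v,\psi_w\}\cup\phi(N[v]\mathbin{\triangle}N[w])$.
\item A subtransversal that misses a triple spans at most one element of that triple. In particular, an independent subtransversal can be extended into any triple it misses.
\item There is an isomorphism $\Zt(G)\to\Zt(G^v)$ that exchanges $\phi_v$ with $\psi_v$, exchanges $\chi_u$ with $\psi_u$ for $u\in N(v)$, and fixes all other labels.
\item Reducing a representation modulo $\phi_v$ and discarding the triple of $v$ gives a representation of $\Zt(G-v)$. Using $\psi_v$ instead gives one of $\Zt(G^v-v)$.
\end{enumerate}

Every basis $T$ is carried by a sequence of the isomorphisms (Z3) to the basis $\phi(V)$ of a locally equivalent graph, which we call $G_T$. Indeed, if $\psi_v\in T$, then complementing at $v$ increases the number of $\phi$ elements in $T$. If $T$ has no $\psi$ element and $\chi_v\in T$, then by (Z1) some neighbor $u$ of $v$ has $\chi_u\in T$, and complementing at $u$ leads to the previous case.

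\subsection{Flows}

A \emph{flow} on a graph is a real function $x$ on the half-edges that sums to zero on each edge and at each vertex. We read $x(h)$ as the amount leaving through $h$. The maps $x\mapsto x(h)$ are the \emph{edge functionals}. A \emph{unit flow} has all its values in $\{-1,0,1\}$. We regard oriented closed trails as unit flows, and \emph{Eulerian orientations} as unit flows with no zero value. A \emph{cycle} is a closed trail without repeated vertices.

Let $(F,C)$ be a realization of $G$. The flows on $F$ form a space of dimension $n+1$. The transition at $v$ followed by $C$ is labelled $\phi_v$, the one that pairs the two outgoing half-edges is labelled $\psi_v$, and the third is labelled $\chi_v$. If $x_1,\dots,x_{n+1}$ is a basis of the flow space, then $\TM(x_1,\dots,x_{n+1})$ represents $\Zt(G)$, and the bases of $\Zt(G)$ are the transition sets of the Euler tours of $F$ \cite{BT2}.

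\begin{lemma}\label{lem:basis}
Let $T=\{t_v\mid v\in V\}$ be the transition set of an oriented Euler tour, and let $O_T$ be the flow of this tour. For each $v$, let $\gamma_v$ be either of the two closed trails into which $v$ cuts the tour. Then $f_{t_v}(\gamma_v)=\pm1$, $f_{t_u}(\gamma_v)=0$ for $u\ne v$, and $f_{t_v}(O_T)=0$. The $\gamma_v$ and $O_T$ form a $\mathbb Z$-basis of the integer flows.
\end{lemma}
\begin{proof}
The values follow from the definition of $f_t$. From any integer flow we can therefore subtract an integer combination of the $\gamma_v$ to make all $f_{t_v}$ vanish. What remains is constant along the tour, so it is an integer multiple of $O_T$.
\end{proof}

\section{Naji functions}\label{sec:naji}

In this section we prove Theorem~\ref{thm:fields}(1). Products of columns are taken in the symmetric algebra of the column space. In other words, we treat columns as linear forms in a polynomial ring. Put $P_v=\phi_v\chi_v\psi_v$.

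\begin{definition}\label{def:naji}
A \emph{Naji function} of $G$ assigns an element $\beta(u,v)\in\K^*$ to each ordered pair of distinct vertices, so that
\begin{enumerate}[label=\textup{(N\arabic*)}]
\item $\beta(u,v)=-\beta(v,u)$ for each edge $uv$;
\item $\beta(w,u)=\beta(w,v)$ for each edge $uv$ and each $w\notin N[u]\cup N[v]$;
\item $\beta(v,u)\beta(w,u)=-\beta(v,w)\beta(u,w)$ for each induced path $uvw$.
\end{enumerate}
Let $A$ be the $V\times V$ matrix with $A_{uv}=\beta(u,v)$ for adjacent $u,v$, and let $S$ be the one with $S_{uv}=\beta(u,v)$ for distinct nonadjacent $u,v$, all other entries being zero. Define
\[
\NM(\beta)=\begin{pmatrix} I&A&S\\ 0&0&1\cdots1\end{pmatrix}.
\]
We call $\beta$ \emph{proper} if $\NM(\beta)$ represents $\Zt(G)$.
\end{definition}

If $\zeta$ is the last unit vector, then the columns of $\NM(\beta)$ satisfy
\begin{equation}\label{eq:form}
\chi_v=\sum_u A_{uv}\phi_u,\qquad \psi_v=\zeta+\sum_u S_{uv}\phi_u .
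\end{equation}
Given (N1) we have $\sum_v\phi_v\chi_v=0$, and hence
\begin{equation}\label{eq:expand}
\sum_v P_v=\sum_{u,v,w}A_{uv}S_{wv}\,\phi_u\phi_v\phi_w .
\end{equation}
Only sets of three vertices that induce one or two edges contribute to the right side. The corresponding coefficients vanish exactly when (N2) and (N3) hold, respectively. So, given (N1), these two conditions together say that $\sum_vP_v=0$.

We use the following observation twice. Let $\kappa(u,v)=\kappa(v,u)^{-1}\in\K^*$ be given for all adjacent $u,v$, with product $1$ around each induced cycle. Cutting along chords shows that the product is $1$ around every cycle. Hence $\kappa(u,v)=c_v/c_u$ for some $c\colon V\to\K^*$. If $\kappa$ has values $\pm1$, then $c$ can be chosen with values $\pm1$.

\begin{lemma}\label{lem:skew}
In any representation of $\Zt(G)$ the columns $\chi_v$ can be scaled so that $\chi_v=\sum_uA_{uv}\phi_u$, where $A$ is skew-symmetric with the same support as $A(G)$. Then $\sum_v\phi_v\chi_v=0$.
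\end{lemma}
\begin{proof}
By (Z1) we have such expressions for a matrix $A$ with the right support. It suffices to check the observation for $\kappa(u,v)=-A_{vu}/A_{uv}$. By (Z4) we may assume that $G$ is a cycle on $\mathbb Z/k\mathbb Z$. The $\chi_i$ in each orbit of $i\mapsto i+2$ form a circuit, so $\sum_i y_i\chi_i=0$ with all $y_i\ne0$. The coefficient of $\phi_{i+1}$ gives $y_{i+2}/y_i=-A_{i+1,i}/A_{i+1,i+2}$. Multiplying over all $i$ gives $\prod_i\kappa(i,i+1)=1$.
\end{proof}

\begin{lemma}\label{lem:cubic}
For any representation of $\Zt(G)$ there are $c_v\in\K^*$ with $\sum_vc_vP_v=0$.
\end{lemma}
\begin{proof}
First let $n\le3$. An isolated vertex $v$ has $P_v=0$. If $uv$ is the only edge, then $\{\phi_u,\chi_v\}$, $\{\chi_u,\phi_v\}$ and $\{\psi_u,\psi_v\}$ are circuits, so $P_u$ and $P_v$ are nonzero and proportional. In a triangle the three $\psi_v$ are proportional, and Lemma~\ref{lem:skew} applies. The path is locally equivalent to the triangle.

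Now let $n>3$. For an edge $uv$, the case $n=2$ gives a unique $\kappa(u,v)\in\K^*$ with
\[
P_u+\kappa(u,v)P_v\equiv0 \pmod{\phi(V-u-v)}.
\]
We show by induction on $k$ that $\kappa$ has product $1$ around each induced $k$-cycle. By (Z4) we may assume that $G$ is this cycle. If $k=3$, reducing the identity $\sum c_vP_v=0$ modulo each $\phi_w$ shows that $\kappa(u,v)=c_v/c_u$, as required.

Let $k\ge4$, and let $v$ be a vertex with neighbors $u,w$. Reduction modulo $\psi_v$ gives a representation for the $(k-1)$-cycle $G^v-v$, with its own function $\kappa'$. For an edge $xy$ of $G-v$, take the identity for $G[\{x,y,v\}]$ and reduce it once modulo $\phi_v$ and once modulo $\psi_v$. This shows that $\kappa(x,y)=\kappa'(x,y)$. Next take the identity for $G[\{u,v,w\}]$ and reduce it modulo $\phi_w$, $\phi_u$ and $\psi_v$ in turn. This shows that $\kappa(u,v)\kappa(v,w)=\kappa'(u,w)$. The two cycles therefore have the same product, which completes the induction.

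Return to the original graph, and choose $c$ with $\kappa(u,v)=c_v/c_u$. Expand $\sum c_vP_v$ in a basis of the column space that contains $\phi(V)$. A monomial involves at most three of the $\phi_u$, so it suffices to show that the sum vanishes modulo $\phi(V-X)$ whenever $|X|=3$. Only the vertices of $X$ that are not isolated in $G[X]$ contribute, and they lie in one component of $G[X]$. Along its edges the coefficients of the identity for $G[X]$ have the same ratios $\kappa$ as the $c_v$. So the reduced sum is a multiple of that identity.
\end{proof}

Call a real representation \emph{signed} if each circuit carries a dependency with coefficients $\pm1$.

\begin{theorem}\label{thm:normal}
Let $G$ be connected and let $M$ represent $\Zt(G)$ over $\K$. After scaling columns, $M=L\cdot\NM(\beta)$ for a matrix $L$ and a proper Naji function $\beta$, and $M$ and $\NM(\beta)$ have the same dependencies on subtransversals. If $M$ is signed, the scaling factors can be taken to be $\pm1$.
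\end{theorem}
\begin{proof}
Scale the $\chi_v$ as in Lemma~\ref{lem:skew}, and then the $\psi_v$ so that $\sum P_v=0$. If $M$ is signed, then (Z1) shows that both functions $\kappa$ above have values $\pm1$, so signs suffice.

Write $\psi_v=\zeta_v+\sum_uB_{uv}\phi_u$, with $\zeta_v$ in a fixed complement of the span of $\phi(V)$. Let $uv$ be an edge. The terms of $\sum P_v$ that are $\phi_u\phi_v$ times an element of the complement give $A_{uv}(\zeta_v-\zeta_u)=0$. The coefficient of $\phi_u^2\phi_v$ gives $A_{uv}(B_{uv}-B_{uu})=0$. As $G$ is connected, $\zeta=\zeta_v+\sum_uB_{uu}\phi_u$ does not depend on $v$. With $S_{uv}=B_{uv}-B_{uu}$ the columns of $M$ satisfy \eqref{eq:form}, and $S_{uv}=0$ for $v\in N[u]$.

For an edge $vw$ we obtain
\begin{equation}\label{eq:edge}
\psi_v-\psi_w=\sum_{u\ne v,w}(S_{uv}-S_{uw})\phi_u .
\end{equation}
By (Z1), $S_{uv}\ne S_{uw}$ exactly when $u\in N[v]\mathbin{\triangle}N[w]$. Along a shortest path starting at $u$, the entry $S_{uv}$ thus becomes nonzero at distance $2$ and is constant from there on. So $\beta(u,v)=A_{uv}+S_{uv}$ is nonzero for $u\ne v$, and $\beta$ is a Naji function by \eqref{eq:expand}. We have $M=L\cdot\NM(\beta)$, where the columns of $L$ are the $\phi_u$ and $\zeta$.

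It remains to show that $\beta$ is proper. A set that is independent in $M$ is independent in $\NM(\beta)$. Let $D$ be a circuit and let $t\in D$ lie in the triple of $v$. Extend $D-t$ to an independent subtransversal $J$ that misses only this triple. Reduce the identity $\sum P_u=0$ of $\NM(\beta)$ modulo $J$. We get $P_v\equiv0$, so in $\NM(\beta)$ the set $J$ spans an element of the triple of $v$. It spans the same element in $M$, and by (Z2) that element is $t$. The resulting dependency on $J+t$ also holds in $M$, so its support is $D$. Thus $\beta$ is proper.

On each subtransversal, the dependencies of $\NM(\beta)$ form a subspace of those of $M$ of the same dimension, so the two spaces coincide.
\end{proof}

Conversely, for proper $\beta$ the matrix $L\cdot\NM(\beta)$ is a representation exactly when $L$ keeps all bases independent. We also note that for connected $G$ the dependencies on subtransversals span the kernel of $\NM(\beta)$. Indeed, the expressions for the $\chi_v$ and the relations \eqref{eq:edge} along a spanning tree of $G$ are $2n-1$ independent relations.

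A \emph{rescaling} of $\beta$ is given by $c,d\in\K^*$ and $p\colon V\to\K^*$. It multiplies $\beta(u,v)$ by $cp_up_v$ if $u,v$ are adjacent, and by $dp_u$ otherwise.

\begin{lemma}\label{lem:rescale}
Let $\beta,\beta'$ be proper Naji functions of a connected graph. Then $\NM(\beta)$ and $\NM(\beta')$ are equivalent if and only if $\beta'$ is a rescaling of $\beta$.
\end{lemma}
\begin{proof}
Suppose that the scaled columns $\phi_v/p_v$, $q_v\chi_v$, $r_v\psi_v$ of $\NM(\beta)$ satisfy the dependencies of $\NM(\beta')$. Then $A'_{uv}=p_uq_vA_{uv}$, so (N1) forces $q_v/p_v$ to be a constant $c$. By \eqref{eq:edge}, $r_v$ is a constant $d$, and $S'_{uv}-dp_uS_{uv}$ does not depend on $v$. Taking $v=u$ shows that it is zero. Conversely, these column scalings, followed by row scalings, turn $\NM(\beta)$ into the matrix of the rescaled function.
\end{proof}

\section{Edge functionals}\label{sec:edges}

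We now give two conditions that force a linear functional on flows to be an edge functional. A functional is \emph{integral} if it takes integer values on integer flows. We start from a standard form of network duality.

\begin{lemma}\label{lem:dual}
Let $g$ be an integral functional on the flows of a graph, and let $m$ be its maximum over the unit flows. Then $g$ is a sum of $m$ edge functionals, with repetitions allowed.
\end{lemma}
\begin{proof}
Orient the edges and let $B$ be the incidence matrix. Evaluating $g$ on fundamental cycles gives an integer vector $w$ with $g(x)=wx$. By linear programming duality,
\[
\max\{wx\mid Bx=0,\ -1\le x\le1\}=\min_\pi\|w-\pi B\|_1 .
\]
As $B$ is totally unimodular, both optima are attained at integer vectors \cite[Chapter~19]{Schrijver}. The vector $w-\pi B$ also represents $g$.
\end{proof}

\begin{lemma}\label{lem:omega}
Let $F$ be a connected $4$-regular graph. A functional $\omega$ with $\omega(O)=\pm1$ for every Eulerian orientation $O$ is an edge functional.
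\end{lemma}
\begin{proof}
Let $x$ be a unit flow. The edges on which $x$ vanishes form a subgraph with even degrees, which has an Eulerian orientation $y$. Both $x+y$ and $x-y$ are Eulerian orientations of $F$, so $\omega(x)\in\{-1,0,1\}$. Unit flows generate the integer flows, and $\omega\ne0$. So Lemma~\ref{lem:dual} applies with $m=1$.
\end{proof}

Call a closed trail of $F$ \emph{nonseparating} if the remaining edges of $F$ also form a closed trail. The next proof uses a rerouting argument in the manner of Tutte's treatment of peripheral cycles \cite{Tutte}.

\begin{lemma}\label{lem:g}
Let $F$ be a connected $4$-regular graph with at least two vertices and no $2$-edge cut, and let $e$ be an edge. Let $g\ne0$ be an integral functional on the flows of $F-e$. If $|g(\gamma)|\le1$ for every nonseparating closed trail $\gamma$ that avoids $e$, then $g$ is an edge functional.
\end{lemma}
\begin{proof}
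Write $g(x)=x(h_1)+\dots+x(h_m)$ as in Lemma~\ref{lem:dual}, and call the edges that contain the $h_i$ \emph{marked}. We must show that $m\le1$.

Call $(Y,x)$ \emph{admissible} if $Y$ is a cycle through $e$, $x$ is a unit flow that vanishes exactly on the edges of $Y$, and $x(h_i)=1$ for all $i$. Such a pair exists. Start with a unit flow on $F-e$ that maximizes $g$, so that all $x(h_i)=1$. Its zero edges in $F$ decompose into cycles. Let $Y$ be the one through $e$, and add the others to $x$ with any orientations.

For an admissible pair, let $X_1,\dots,X_k$ be the components of $F-E(Y)$. Each of them meets $Y$, and $x$ orients it as a closed trail. This trail is nonseparating, because all the other components meet $Y$. By hypothesis, each $X_j$ therefore contains $h_i$ for at most one index $i$. So $m\le k$.

Choose the pair and the numbering so that $X_1$ has as many edges as possible, and suppose that $k\ge2$. Deleting the vertices of $X_1$ from the path $Y-e$ leaves one or more subpaths. Suppose that each $X_j$ with $j\ge2$ meets only one of them. Then a subpath, together with the components that meet it, is joined to the rest of $F$ by just two edges of $Y$, which is impossible.

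So some $X_j$ with $j\ge2$ meets two subpaths. Let $p$ and $q$ be its first and last vertices on $Y-e$. The segment $Y[p,q]$ then contains a vertex of $X_1$. Since $X_j$ is a closed trail with at most one marked edge, it contains a path $Q$ from $p$ to $q$ without marked edges. Replacing $Y[p,q]$ by $Q$ gives a cycle $Y'$ through $e$.

The edges of $X_j$ outside $Q$, together with those of $Y[p,q]$, form a subgraph with even degrees that contains at most one $h_i$. Give it an Eulerian orientation with value $1$ on that half-edge, if present, and keep $x$ on the other components. This yields an admissible pair $(Y',x')$ in which one component contains $X_1$ and an edge of $Y[p,q]$. That contradicts the choice of $X_1$, so $k=1$.
\end{proof}

\section{Unimodular representations}\label{sec:ttu}

In this section we prove Theorems~\ref{thm:main} and~\ref{thm:flows}. We first compute the normal form of the representation by flows.

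Let $(F,C)$ be a realization of $G$. Orient $C$, regard it as a flow, and name its two passages through each vertex $v^+$ and $v^-$. We call this a \emph{directed realization}. Let $\gamma_u$ be the part of $C$ from $u^+$ to $u^-$, and for $v\ne u$ let $\gamma_u(v^\pm)\in\{0,1\}$ record whether $v^\pm$ lies on it. Put
\[
\beta_C(u,v)=2\gamma_u(v^-)-1 .
\]
This is Naji's solution of his equations \cite{Naji}, written multiplicatively, so it satisfies (N1)--(N3); see also \cite[Section~2]{GL}.

Let $i^\pm$ and $o^\pm$ be the values of a flow on the edges entering and leaving $v^\pm$, measured along $C$. The functionals of $\phi_v,\chi_v,\psi_v$ can be taken to be $o^+-i^+$, $o^--i^+$ and $o^++o^-$. Their values are $(0,0,2)$ on $C$ and $(1,0,1)$ on $\gamma_v$. On $\gamma_u$ with $u\ne v$ they are
\[
\bigl(0,\ \gamma_u(v^-)-\gamma_u(v^+),\ \gamma_u(v^-)+\gamma_u(v^+)\bigr).
\]
Consequently
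\begin{equation}\label{eq:chord}
\NM(\beta_C)=\TM\bigl((\gamma_u-\tfrac12C)_{u\in V},\ \tfrac12C\bigr).
\end{equation}

\begin{example}\label{ex:run}
Take $C=a^+b^+c^+d^+b^-a^-c^-d^-$, the running example of \cite{BT2}. Then $G$ is $K_4$ minus the edge $ab$, and
\[
\NM(\beta_C)=\left(\begin{array}{rrrr|rrrr|rrrr}
1&0&0&0&0&0&-1&-1&0&1&0&0\\
0&1&0&0&0&0&-1&-1&-1&0&0&0\\
0&0&1&0&1&1&0&-1&0&0&0&0\\
0&0&0&1&1&1&1&0&0&0&0&0\\
0&0&0&0&0&0&0&0&1&1&1&1
\end{array}\right).
\]
The right side of \eqref{eq:expand} is $\phi_a\phi_b(\chi_b-\chi_a)$, which is indeed zero.
\end{example}

\begin{theorem}\label{thm:chord}
Let $G$ be connected, and let $\beta$ be a proper real Naji function such that $\NM(\beta)$ is signed. Then $\beta=\beta_C$ for a directed realization $(F,C)$ of $G$.
\end{theorem}
\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Choose $v$ such that $G-v$ is connected, and let $\beta'$ be the restriction of $\beta$ to $G-v$. The matrix $\NM(\beta')$ arises by reduction modulo $\phi_v$. Each of its circuits is a circuit of $\Zt(G)$ or becomes one when $\phi_v$ is added, so it is a signed representation. Hence $\beta'=\beta_{C'}$ for a directed realization $(F',C')$ of $G-v$.

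By \eqref{eq:chord}, the rows of $\NM(\beta)$ other than row $v$ correspond to the basis $\gamma_u-\frac12C'$, $\frac12C'$ of the flows on $F'$. The columns $\chi_v$ and $\psi_v$ thereby define functionals $\chi$ and $\psi$ on these flows. Explicitly, $\chi(C')=0$, $\psi(C')=2$, $\chi(\gamma_u)=A_{uv}$ and $\psi(\gamma_u)=S_{uv}+1$. Put $\omega^\pm=(\psi\mp\chi)/2$.

Let $O$ be an Eulerian orientation of $F'$, and let $T'$ be the transition set of an Euler tour that follows $O$. Then $T=T'+\phi_v$ is a basis of $\Zt(G)$. Let $y$ be the combination of rows of $\NM(\beta)$ given by the coordinates of $O$, with coefficient zero on row $v$. It vanishes on $T$. Relabel the columns according to the connected graph $G_T$ and apply (Z1). Then $y$ vanishes on all $\phi$ and $\chi$ elements of $G_T$. Since the representation is signed, $|y|$ is constant on the $\psi$ elements of $G_T$.

On the triple of a vertex $u\ne v$, the values of $y$ are the numbers $f_t(O)$, namely $0,0,\pm2$. So the same values occur on the triple of $v$: one of $\chi(O),\psi(O)$ is $0$ and the other is $\pm2$. Thus $\omega^+(O)$ and $\omega^-(O)$ lie in $\{-1,1\}$.

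By Lemma~\ref{lem:omega}, $\omega^+$ and $\omega^-$ are functionals of edges $e^+$ and $e^-$ of $F'$. Both measure flow along $C'$, because $\omega^\pm(C')=1$. The edges are distinct, because $v$ has a neighbor and so $\chi\ne0$. Insert $v^+$ into $e^+$ and $v^-$ into $e^-$, and identify the two new points. This gives $F$ and $C$ with $\gamma_u(v^\pm)=\omega^\pm(\gamma_u)$. Then $u$ and $v$ alternate on $C$ exactly when $A_{uv}\ne0$, so $(F,C)$ realizes $G$. Moreover,
\[
\beta_C(u,v)=2\omega^-(\gamma_u)-1=A_{uv}+S_{uv}=\beta(u,v).
\]
Finally, the values of a Naji function at the pairs $(v,u)$ are determined by its other values. Use (N1) if $u$ is at distance $1$ from $v$, (N3) at distance $2$, and (N2) at larger distances. Hence $\beta=\beta_C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flows}]
A TTU representation is signed, by Cramer's rule. By Theorems~\ref{thm:normal} and~\ref{thm:chord}, every signed representation equals $L\cdot\NM(\beta_C)$ up to column signs. Now use \eqref{eq:chord}.
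\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication $3\Rightarrow1$ is the result of \cite{BT2} recalled in the introduction, and $1\Rightarrow2$ is trivial. Assume 2.

By (Z2), each circuit lies in a transversal of rank $n-1$. Cramer's rule expresses the dependency on that transversal by minors of order $n-1$, so $M$ is signed. As in the previous proof, $M=\TM(x_1,\dots,x_n)$ for a realization $(F,C)$ and linearly independent real flows $x_i$. The graph $F$ has no $2$-edge cut, since vertices on opposite sides of such a cut cannot alternate on $C$.

Define $\omega(y)=\det(x_1,\dots,x_n,y)$ with respect to a fixed $\mathbb Z$-basis of the integer flows. For a basis $T$ of $\Zt(G)$, let $M_T$ be the square submatrix with columns $T$. Computing in the basis of Lemma~\ref{lem:basis} gives
\begin{equation}\label{eq:det}
\omega(O_T)=\pm\det M_T .
\end{equation}
The right side is $\pm1$, and every Eulerian orientation has the form $O_T$. By Lemma~\ref{lem:omega}, $\omega$ is a functional of an edge $e$. Hence the $x_i$ form a basis of the flows on $F-e$. Let $g_1,\dots,g_n$ be the dual basis.

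Let $\gamma$ be a nonseparating closed trail that avoids $e$. Splice it with the complementary trail at a common vertex, and let $T$ be the transition set of the resulting Euler tour. By Lemma~\ref{lem:basis},
\[
(g_1(\gamma),\dots,g_n(\gamma))\,M_T=(f_t(\gamma))_{t\in T}
\]
is a unit vector up to sign. So each $g_i(\gamma)$ is, up to sign, an entry of $M_T^{-1}$, and by 2 it lies in $\{-1,0,1\}$. Choosing the trails in Lemma~\ref{lem:basis} to avoid $e$ shows that such trails $\gamma$ generate the integer flows on $F-e$. So $g_i$ is integral, and by Lemma~\ref{lem:g} it is a functional of an edge $e_i$.

No nonzero flow on $F$ vanishes on all of $e,e_1,\dots,e_n$. The other $n-1$ edges therefore form a spanning tree $R$. As $g_j(x_i)=\delta_{ij}$, the flow $x_i$ is an oriented fundamental cycle of $e_i$. This proves 3.

For uniqueness, suppose that $M$ also arises from $(F',C',e',R')$ and flows $x_i'$. By \eqref{eq:chord}, the map $x\mapsto(f_t(x))_t$ is injective. By the note after Theorem~\ref{thm:normal}, its image is the annihilator of the dependencies of $M$ on subtransversals. The same holds for $F'$. So there is an isomorphism of the two flow spaces that preserves every $f_t$, and it sends $x_i$ to $x'_i$.

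Let $\ell_1,\dots,\ell_4$ be the functionals of the half-edges at a vertex $v$, so that $\sum\ell_j=0$. Up to sign, the transition functionals at $v$ are $f_j=\ell_j+\ell_4$ for $j=1,2,3$. They are linearly independent by \eqref{eq:form}. The eight functionals $\pm\ell_j$ are precisely $(\pm f_1\pm f_2\pm f_3)/2$, and a transition $t$ pairs $j$ with $k$ exactly when $f_t=\pm\ell_j\pm\ell_k$.

All edge cuts of $F$ are even, so $F$ is $4$-edge-connected and loopless. Hence distinct edges have nonproportional functionals, both in $F$ and in $F-e$. The isomorphism of flow spaces thus induces an isomorphism $F\to F'$ that preserves the labelled transitions, and with them $C$. It sends $e$ to $e'$, since $e$ is the only edge on which all the $x_j$ vanish. It sends $R$ to $R'$, since $e_i$ is the only edge on which $x_i$ alone is nonzero.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
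The realization of a prime circle graph is unique up to isomorphism \cite{Bprime}. The graph $F$ has no loops, and we claim that it has no parallel edges. Two parallel edges between $u$ and $v$ would give transitions at $u$ and $v$ with $f_t=\pm f_{t'}$. The corresponding columns of $\IAS(G)$ would be equal, and $\{u,v\}$ would be one side of a split.

So $F$ is simple, and an automorphism of $F$ that fixes every vertex is the identity. By Theorem~\ref{thm:main}, the matrices to be counted correspond to the pairs of a spanning tree $R$ and one of the $n+1$ edges outside it.
\end{proof}

\begin{example}
For $G=C_5$ we have $F=K_5$, so there are $6\cdot125=750$ such matrices.
\end{example}

\begin{remark}
The minors of order $n-1$ cannot be omitted from condition 2 of Theorem~\ref{thm:main}. In Example~\ref{ex:run}, the matrix $\TM(\gamma_a,\gamma_b,\gamma_c,\gamma_d)$ has all transversal determinants in $\{-1,0,1\}$ by \eqref{eq:det}, but it has an entry $2$.

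Connectedness is needed as well. For two isolated vertices $u,v$, take $\chi_u=\chi_v=0$, $\phi_u=\psi_u=(1,0)$, $\phi_v=(0,1)$ and $\psi_v=(1,1)$. This representation is strict and TTU. Its first row has odd sum on the triple of $v$, which is impossible for an integer flow.
\end{remark}

\section{Representations over arbitrary fields}\label{sec:splits}

In this section we prove parts 2--4 of Theorem~\ref{thm:fields}. We rely on two known results. Cunningham \cite{Cunningham} proved that a connected graph without a strong split is prime, complete or a star. Bouchet \cite{Bprime} proved that every prime graph on five vertices is locally equivalent to $C_5$, and that every larger prime graph is locally equivalent to a graph $H$ such that $H-v$ is prime for some $v$. Note also that, by (Z4), a proper Naji function restricts to a proper Naji function on every induced subgraph.

\begin{proposition}\label{prop:prime}
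If $G$ is prime, then all $\K$-representations of $\Zt(G)$ are equivalent.
\end{proposition}
\begin{proof}
By (Z3) the assertion is invariant under local equivalence. By Theorem~\ref{thm:normal} and Lemma~\ref{lem:rescale}, it says that any two proper Naji functions $\beta,\beta'$ differ by a rescaling. The quotient $h=\beta'/\beta$ satisfies (N1)--(N3) without the minus signs. We use induction on $n$.

For $C_5$, (N2) shows that $h(w,\cdot)$ takes a single value $p_w$ on the two non-neighbors of $w$. By (N3), $h(u,v)/(p_up_v)$ has the same value on consecutive edges. So $h$ is a rescaling.

For $n>5$ we may assume that $G-v$ is prime and, after rescaling, that $h=1$ on $G-v$. Put $N=N(v)$ and $W=V-N[v]$. Let $k(u)=h(v,u)$ for $u\ne v$, and $b(w)=h(w,v)$ for $w\in W$. The equations give:
\begin{enumerate}[label=(\roman*)]
\item $k(u)=k(u')$ for nonadjacent $u,u'\in N$;
\item $k(w)=k(u)b(w)$ for adjacent $u\in N$, $w\in W$;
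\item $b(w)=1$ if $w\in W$ has a non-neighbor in $N$;
\item $k(w)=k(w')$ for adjacent $w,w'\in W$.
\end{enumerate}

Suppose that $k$ is not constant on $N$. By (ii), no vertex of $W$ is adjacent to all of $N$, so $b=1$ by (iii). Two vertices of $G-v$ with different values of $k$ are then adjacent exactly when both lie in $N$. Hence a smallest level set of $k$, together with $v$, is one side of a split, a contradiction.

So $k$ has a constant value $k_0$ on $N$. Let $X=\{w\in W\mid k(w)\ne k_0\}$. By (iv), no edge joins $X$ to $W-X$. By (ii) and (iii), each vertex of $X$ is adjacent to all of $N$ or to none of it. Since $G$ is prime we have $|N|\ge2$, so $X+v$ would be one side of a split if $X$ were nonempty. Thus $k=k_0$ everywhere, and $b=1$ by (ii) and (iii). So $h$ is the rescaling with $p_v=k_0$ and all other parameters equal to $1$.
\end{proof}

By Theorem~\ref{thm:BT}, this unique class exists exactly when $G$ is a circle graph or $\K$ has characteristic $2$.

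\begin{proposition}\label{prop:complete}
A Naji function of $K_n$ is proper if and only if all principal minors of $A$ of even order are nonzero. The proper Naji functions of a star with $n\ge3$ vertices correspond bijectively to those of $K_n$.
\end{proposition}
\begin{proof}
For $K_n$ we have $S=0$, and only (N1) applies. A principal submatrix of $A(K_n)$ is nonsingular exactly when its order is even, so the condition is necessary.

Suppose that it holds. In both $\NM(\beta)$ and $\IAS(K_n)$, a transversal without $\psi$ elements is then independent exactly when it has an even number of $\chi$ elements. Hence all smaller subtransversals without $\psi$ elements are independent. In both matrices, any two $\psi$ elements are dependent. A subtransversal with just one $\psi$ element is independent in $\NM(\beta)$ because of the last row. It is independent in $\IAS(K_n)$ by (Z2), since a subtransversal without $\psi$ elements that misses only the triple of $v$ spans $\phi_v$ or $\chi_v$. So $\beta$ is proper.

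For a star with center $s$, multiply $\beta(u,w)$ by $\beta(s,w)$ for all distinct leaves $u,w$, and call the result $\beta^*$. This turns (N3) into (N1), so $\beta\mapsto\beta^*$ is a bijection onto the Naji functions of $K_n$. After relabelling by (Z3) at $s$, exchanging row $s$ with the last row and scaling columns, $\NM(\beta)$ becomes $\NM(\beta^*)$. So the bijection respects properness.
\end{proof}

For the next two results, fix a strong split $(X,Y)$ of a connected graph $G$, and vertices $x_0\in X'$ and $y_0\in Y'$.

\begin{lemma}\label{lem:strong}
Every Naji function of $G$ satisfies, for $x\in X$ and $y\in Y$,
\begin{equation}\label{eq:glue}
\beta(x,y)=\begin{cases}\beta(x,y_0)& x\notin X',\\ \beta(x,y_0)\beta(x_0,y)/\beta(x_0,y_0)& x\in X',\end{cases}
\end{equation}
and likewise with the two sides exchanged.
\end{lemma}
\begin{proof}
If $z\in X-X'$ is adjacent to $x\in X'$ and $y\in Y'$, then (N3) gives
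\begin{equation}\label{eq:path}
\beta(x,z)\beta(y,z)=-\beta(x,y)\beta(z,y).
\end{equation}

Suppose that $\beta(w,\cdot)$ is not constant on $Y$ for some $w\in X-X'$. By (N2) it is constant on each component of $G[Y]$, and each component meets $Y'$. So $\beta(w,y)\ne\beta(w,y')$ for some $y,y'\in Y'$ in different components. Put $\rho(z)=\beta(z,y)/\beta(z,y')$ for $z\in X$. By (N3), $\rho$ has a constant value $\rho_0$ on $X'$. By (N2), $\rho(z)=1$ if $z\in X-X'$ has a non-neighbor in $X'$. In particular, $w$ is adjacent to all of $X'$.

Let $X_1$ be the component of $G[X-X']$ that contains $w$. By (N2), the ratio $\beta(y,z)/\beta(y',z)$ is constant for $z\in X_1$. By \eqref{eq:path}, it equals $\rho_0\rho(z)$ whenever $z$ has a neighbor in $X'$. Every such $z\in X_1$ therefore has $\rho(z)=\rho(w)\ne1$, and so is adjacent to all of $X'$. Let $Y_1$ be the component of $G[Y]$ that contains $y$. The neighborhood of a vertex of $X_1\cup Y_1$ outside this set is $X'$ or empty. This gives a split that crosses $(X,Y)$, a contradiction. So the first case of \eqref{eq:glue} holds, and by symmetry it holds on both sides.

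For $x\in X$, consider the vector $(\beta(y,x))_{y\in Y'}$, and partition $X$ into classes of vertices with proportional vectors. Adjacent vertices of $X-X'$ are in the same class by (N2). So are adjacent $z\in X-X'$ and $x\in X'$, by \eqref{eq:path} and the first case. So are nonadjacent vertices of $X'$, by (N3). Thus each class meets $X'$, and vertices in different classes are adjacent exactly when both lie in $X'$. Partition $Y$ in the same way.

If $X$ has more than one class, then the matrix $(\beta(y,x))_{y\in Y',x\in X'}$ has rank at least $2$, so by (N1) $Y$ has more than one class too. Choose classes $X_1\subset X$ and $Y_1\subset Y$. The neighborhood of a vertex of $X_1\cup Y_1$ outside this set is $(X'-X_1)\cup(Y'-Y_1)$ or empty, and again we have a crossing split. So each side is a single class, which gives the second case of \eqref{eq:glue} on both sides.
\end{proof}

\begin{proposition}\label{prop:glue}
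Let $G_1=G[X+y_0]$ and $G_2=G[Y+x_0]$. Restriction is a bijection from the proper Naji functions of $G$ onto the pairs $(\beta_1,\beta_2)$ of proper Naji functions of $G_1$ and $G_2$ with $\beta_1(x_0,y_0)=\beta_2(x_0,y_0)$.
\end{proposition}
\begin{proof}
Restriction is injective by Lemma~\ref{lem:strong}. Given a pair, extend it to a function $\beta$ by \eqref{eq:glue} and its mirror image. Then (N1) holds. Form $\NM(\beta)$ as in Definition~\ref{def:naji}, and put
\begin{align*}
a&=\sum_{x\in X'}\beta(x,y_0)\phi_x, & a'&=\sum_{x\in X-X'}\beta(x,y_0)\phi_x,\\
b&=\sum_{y\in Y'}\beta(y,x_0)\phi_y, & b'&=\sum_{y\in Y-Y'}\beta(y,x_0)\phi_y,
\end{align*}
and $c=\zeta+a'+b'$. Embed the column space of $\NM(\beta_1)$ in that of $\NM(\beta)$ by
\[
\phi_x\mapsto\phi_x\ (x\in X),\qquad \phi_{y_0}\mapsto b/\beta(y_0,x_0),\qquad \zeta\mapsto\zeta+b'.
\]
By \eqref{eq:glue}, this sends the triples of $X$ to the corresponding columns of $\NM(\beta)$. It also sends $\chi_{y_0}$ to $a$ and $\psi_{y_0}$ to $c$. The symmetric embedding for $\beta_2$ sends $\phi_{x_0},\chi_{x_0},\psi_{x_0}$ to $a/\beta(x_0,y_0)$, $b$ and $c$. The images of $P_{y_0}$ and $P_{x_0}$ cancel, so adding the two cubic identities gives $\sum_{v\in V}P_v=0$. By \eqref{eq:expand}, $\beta$ is a Naji function.

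The two images have dimensions $|X|+2$ and $|Y|+2$, and together they span a space of dimension $n+1$. So their intersection is $\langle a,b,c\rangle$.

Let $J_1$ be a subtransversal within the triples of $X$. We claim that in $\NM(\beta_1)$ its span meets the span of the triple of $y_0$ either in $0$ or in the line through one element of that triple. Extend a maximal independent subset of $J_1$ to a basis $T$ of $\Zt(G_1)$, and apply Theorem~\ref{thm:normal} to $(G_1)_T$. The matrix $L$ is invertible, since the representation has rank $|X|+2$. In the new labels, $J_1$ lies in the span of $\phi(X)$. By \eqref{eq:form}, this span meets the span of the triple of $y_0$ in the line through the new $\chi_{y_0}$. This proves the claim, and the same holds for a subtransversal $J_2$ within the triples of $Y$.

Consequently the rank of $J_1\cup J_2$ in $\NM(\beta)$ is
\[
r_1(J_1)+r_2(J_2)-\varepsilon,
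\]
where $r_i$ is the rank function of $\Zt(G_i)$. Here $\varepsilon=1$ if $J_1$ and $J_2$ span the respective members of one of the pairs $(\phi_{y_0},\chi_{x_0})$, $(\chi_{y_0},\phi_{x_0})$, $(\psi_{y_0},\psi_{x_0})$, and $\varepsilon=0$ otherwise.

The same formula holds in $\IAS(G)$. Over $GF(2)$, put $a=\sum_{x\in X'}\phi_x$ and $b=\sum_{y\in Y'}\phi_y$, and embed $\IAS(G_1)$ and $\IAS(G_2)$ by $\phi_{y_0}\mapsto b$ and $\phi_{x_0}\mapsto a$. The images meet in $\{0,a,b,a+b\}$, and by (Z2) each $J_i$ spans at most one nonzero vector of this set. Hence $\beta$ is proper.
\end{proof}

Theorem~\ref{thm:normal}, Propositions~\ref{prop:prime}, \ref{prop:complete} and~\ref{prop:glue}, and Cunningham's theorem together prove Theorem~\ref{thm:fields}.

We finish with the count over finite fields. For $k\ge3$, let $(q-1)^ku_k(q)$ be the number of $k\times k$ skew-symmetric matrices over $GF(q)$ with zero diagonal whose principal minors of even order are all nonzero.

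\begin{corollary}\label{cor:finite}
Let $G$ be connected, with $\Zt(G)$ representable over $GF(q)$. Decompose $G$ along strong splits as in Proposition~\ref{prop:glue} until none remain. Suppose that this gives $m\ge2$ pieces, and that the pieces that are complete or stars have $k_1,\dots,k_s$ vertices. Then the number of inequivalent $GF(q)$-representations of $\Zt(G)$ is
\[
(q-1)^{2(m-1)-s}\prod_{i=1}^su_{k_i}(q).
\]
\end{corollary}
\begin{proof}
Consider a connected graph on $k$ vertices that is neither complete nor a star. A rescaling fixes a Naji function exactly when $cp_up_v=1$ on all edges and $dp_u=1$ whenever $u$ has a non-neighbor. The first condition makes $p$ constant if the graph is not bipartite, and the second does so if it is bipartite. So the stabilizer has order $q-1$, and each orbit has size $(q-1)^{k+1}$. This applies to $G$ and to the prime pieces.

A prime piece with $k$ vertices therefore has $(q-1)^{k+1}$ proper Naji functions, and a complete or star piece has $(q-1)^ku_k(q)$. Rescaling shows that all values of $\beta(x_0,y_0)$ are equally frequent, so each of the $m-1$ gluings divides the product of these numbers by $q-1$. The pieces have $n+2(m-1)$ vertices in total. Dividing by the orbit size $(q-1)^{n+1}$ gives the formula.
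\end{proof}

\begin{example}
The graph of Example~\ref{ex:run} has the strong split $(\{a,b\},\{c,d\})$, whose pieces are a path and a triangle. As $u_3(q)=1$, it has exactly one class of representations over each finite field. For $C_5$ with a pendant vertex attached, the pieces are $C_5$ and a path, so there are $q-1$ classes.
\end{example}

\begin{thebibliography}{99}
\bibitem{Bprime} A.~Bouchet, Reducing prime graphs and recognizing circle graphs, \emph{Combinatorica} 7 (1987), 243--254.
\bibitem{Bunimod} A.~Bouchet, Unimodularity and circle graphs, \emph{Discrete Math.} 66 (1987), 203--208.
\bibitem{Bobs} A.~Bouchet, Circle graph obstructions, \emph{J. Combin. Theory Ser. B} 60 (1994), 107--144.
\bibitem{Bmm} A.~Bouchet, Multimatroids I. Coverings by independent sets, \emph{SIAM J. Discrete Math.} 10 (1997), 626--646.
\bibitem{BCG} A.~Bouchet, W.~H. Cunningham and J.~F. Geelen, Principally unimodular skew-symmetric matrices, \emph{Combinatorica} 18 (1998), 461--486.
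\bibitem{BT1} R.~Brijder and L.~Traldi, A characterization of circle graphs in terms of multimatroid representations, arXiv:1703.05960.
\bibitem{BT2} R.~Brijder and L.~Traldi, A characterization of circle graphs in terms of total unimodularity, arXiv preprint, September 2019.
\bibitem{Camion} P.~Camion, Caract\'erisation des matrices unimodulaires, \emph{Cahiers Centre \'Etudes Rech. Op\'er.} 5 (1963), 181--190.
\bibitem{Cunningham} W.~H. Cunningham, Decomposition of directed graphs, \emph{SIAM J. Algebraic Discrete Methods} 3 (1982), 214--228.
\bibitem{GL} J.~Geelen and E.~Lee, Naji's characterization of circle graphs, arXiv:1807.10988.
\bibitem{Naji} W.~Naji, Reconnaissance des graphes de cordes, \emph{Discrete Math.} 54 (1985), 329--337.
\bibitem{Schrijver} A.~Schrijver, \emph{Theory of Linear and Integer Programming}, Wiley, 1986.
\bibitem{Tbinary} L.~Traldi, Binary matroids and local complementation, \emph{European J. Combin.} 45 (2015), 21--40.
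\bibitem{Tnotes} L.~Traldi, Notes on a theorem of Naji, \emph{Discrete Math.} 340 (2017), 3217--3234.
\bibitem{Tutte} W.~T. Tutte, How to draw a graph, \emph{Proc. London Math. Soc.} 13 (1963), 743--767.
\end{thebibliography}

\end{document}
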